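\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{exa*}{Example}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\ox}{\overline{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\skal}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title[Logarithmic Sobolev inequalities without degree bounds]{Spectral independence implies logarithmic Sobolev inequalities for spin systems of unbounded degree}
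\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study finite spin systems whose interdependence matrix is bounded, but not necessarily small. We prove that spectral independence and local ergodicity imply a spectral gap of optimal order under all pinnings. Such a gap in turn implies a logarithmic Sobolev inequality with a constant of the sharp order $\log(1/\tb)$, where $\tb$ is the smallest non-zero conditional probability. If the non-zero conditional probabilities of each spin are comparable, then spectral independence is equivalent to approximate tensorization of entropy, to the modified logarithmic Sobolev inequality and to optimal mixing under all pinnings. The constants do not depend on the number of sites, the number of spins or the degree of the interaction graph.

This frees the theorem of Chen, Liu and Vigoda from its dependence on the degree and on the marginals. As applications, we obtain $O(n\log n)$ mixing times and sharp logarithmic Sobolev constants, uniformly in the degree, for random vertex and edge colorings and the hard-core model.
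\end{abstract}
\maketitle

\section{Introduction}
A finite \emph{spin system} is a probability measure $\mu$ on $\mathcal X^{\cI}$, where $\mathcal X$ is a finite set of spins and $\cI$ is a set of $n$ sites. Hard constraints are allowed. If the sites are independent, the Glauber dynamics mixes in $O(n\log n)$ steps and functions of many spins concentrate. Both facts come from entropy inequalities, and one would like to know exactly which dependent systems satisfy these inequalities.

Sambale and Sinulis \cite{SS}, building on Marton \cite{Mar}, obtain them when Dobrushin's interdependence matrix has norm less than one. Their constants are at least of order $1/\tb$, where $\tb$ is the smallest non-zero conditional probability. Chen, Liu and Vigoda \cite{CLV21} replaced Dobrushin's condition by \emph{spectral independence}, a bound $\eta$ on correlation matrices introduced in \cite{ALO}. This condition is also necessary \cite{AJK24}. Their theorem, however, concerns Markov random fields of maximum degree $\Delta$, and its constant is $(\Delta/\tb)^{O(\eta/\tb^2)}$. In the basic models $\tb$ is of order $1/\Delta$, so neither the degree nor the marginals can be treated as constants.

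We remove the degree and determine the role of the marginals. The structural assumption is that the row and column sums of the interdependence matrix are bounded by some number $R$, which may be large. It cannot be omitted. There are three results.
\begin{itemize}
\item Spectral independence and a gap on subsystems of bounded size imply a spectral gap of optimal order (Theorem \ref{thm:gap}).
\item This gap implies approximate tensorization of entropy, with a constant that involves ratios of conditional probabilities but not their size (Theorem \ref{thm:AT}).
\item With no assumption on these ratios, the gap implies a logarithmic Sobolev inequality with constant of order $\log(1/\tb)$, and this order is always correct (Theorem \ref{thm:LSI}).
\end{itemize}
Together they give a necessary and sufficient condition (Theorem \ref{thm:equiv}) in place of the sufficient condition of \cite{SS}.

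\subsection{The models}
We illustrate the general theorems on three models from \cite{SS}.

\subsubsection{Random coloring model}
Given a graph on $\cI$ of maximum degree $\Delta\ge3$, the measure $\mu$ is uniform on its proper $k$-colorings. Edge colorings correspond to line graphs.

\subsubsection{Hard-core model}
On such a graph, $\mu$ gives each independent set $\sigma$ a weight proportional to $\lambda^{|\sigma|}$. The uniqueness threshold is $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

\subsubsection{Exponential random graph model}
Fix connected graphs $G_l=(V_l,E_l)$, $1\le l\le s$, of which $G_1$ is an edge and the others have at least two edges. A graph $x$ on $N$ vertices has weight $\exp(\sum_l\beta_lN^{2-|V_l|}N_{G_l}(x))$, where $N_{G_l}(x)$ counts injective homomorphisms. The sites are the $\binom N2$ pairs of vertices.

\subsection{Outline}
Section \ref{sec:mix} contains the results on mixing times and entropy tensorization, and Section \ref{sec:com} those on logarithmic Sobolev inequalities and concentration. In Section \ref{sec:weak} we prove two auxiliary lemmas, verify our hypotheses for the models and give two counterexamples. The general theorems are proved in Sections \ref{sec:pfmix} and \ref{sec:pfcom}.

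\section{Mixing times}\label{sec:mix}
Write $\ox_i=(x_j)_{j\ne i}$, and let $\mu_i(\cdot\mid\ox_i)$ be the conditional law of the spin at $i$. A step of the Glauber dynamics resamples a uniformly chosen site from this law. We denote by $t_{\rm mix}(\delta)$ the number of steps needed to come within total variation distance $\delta$ of $\mu$ from every point of its support. Put
\[
\cE_\mu(f,g)=\sum_i\int\Cov_{\mu_i(\cdot\mid\ox_i)}(f,g)\,d\mu(x),\qquad \cE_\mu(f)=\cE_\mu(f,f).
\]
This is $n$ times the Dirichlet form of the chain. We say that $\mu$ satisfies \emph{approximate tensorization of entropy} $\mathrm{AT}(C)$ if, for all $f\ge0$,
\begin{equation}\label{eq:AT}
\Ent_\mu(f)\le C\sum_i\int\Ent_{\mu_i(\cdot\mid\ox_i)}(f)\,d\mu(x).
\end{equation}
By Jensen's inequality, \eqref{eq:AT} implies the \emph{modified logarithmic Sobolev inequality} $\mathrm{mLSI}(C)$, that is, $\Ent_\mu(f)\le C\cE_\mu(f,\log f)$.

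\begin{thm}\label{thm:models}
Fix $\eps>0$. The following systems satisfy $\mathrm{AT}(C)$ and $t_{\rm mix}(1/4)\le Cn\log(2n)$.
\begin{enumerate}
\item The random coloring model, if $k\ge(11/6+\eps)\Delta$; or if the graph is triangle-free and $k\ge(\alpha^*+\eps)\Delta+1$, where $\alpha^*\approx1.763$ solves $\alpha=e^{1/\alpha}$; or if it is a line graph, $k\ge(1+\eps)\Delta$ and $\Delta\ge\Delta_0(\eps)$.
\item The hard-core model with $\lambda\le(1-\eps)\lambda_c(\Delta)$.
\item The exponential random graph model with $\sum_{l\ge2}|\beta_l||E_l|(|E_l|-1)<2$.
\end{enumerate}
In (1) and (2), $C$ depends only on $\eps$. In (3), it depends on neither $N$ nor $\beta_1$.
\end{thm}

The ranges of parameters are not new. The point is that $C$ does not depend on $\Delta$, $k$, $\lambda$ or $\beta_1$. In the ranges (1), the bound $O_\Delta(n\log n)$ is known from \cite{CLV21,BCC,WZZ}. The mixing time in (2) is due to \cite{CE,CFYZ}, and the one in (3) follows from path coupling. For line graphs, Haqi \cite{Haq} recently reduced the number of extra colors to a constant and left the optimal dependence on $\Delta$ open. Spectral gaps for colorings with fewer colors than in (1) were obtained by Chen and Liu \cite{CL} for girth five and by Yang \cite{Yang} for general graphs, with quadratic mixing bounds. Our theorems need the gap under all pinnings, so we make no claim in those ranges.

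We now define the quantities in the general theorems. A \emph{pinning} $z$ prescribes the spins on a possibly empty set of sites and has positive probability. The other sites are \emph{free}. We write $\mu^z$ for the conditional measure and $\mu^z_i$ for its marginal at a free site $i$.
\begin{itemize}
\item $\eta$ is the least number $\ge1$ such that
\[
\Var_{\mu^z}\Big(\sum_ia_i(x_i)\Big)\le\eta\sum_i\Var_{\mu^z}\big(a_i(x_i)\big)
\]
for all $z$ and all $a_i:\mathcal X\to\mathbb R$. \emph{Spectral independence} means that $\eta$ is bounded.
\item $\gamma_m$ is the largest number in $[0,1]$ such that $\gamma_m\Var_{\mu^z}(f)\le\cE_{\mu^z}(f)$ for all $f$ and all $z$ with at most $m$ free sites. We put $\gamma=\gamma_n$.
\item $J_{ii}=0$, and $J_{ij}$ is the maximum of $d_{\rm TV}(\mu_i(\cdot\mid\ox_i),\mu_i(\cdot\mid\overline y_i))$ over pinnings $\ox_i,\overline y_i$ that differ only at $j$. The \emph{total influence} is $R=\max(1,\norm J_{1\to1},\norm J_{\infty\to\infty})$.
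\item $\tb$ is the smallest non-zero value of $\mu_i^z(c)$.
\item $K$ is the largest ratio $\mu_i^z(c)/\mu_i^{z'}(c)$ with non-zero denominator.
\end{itemize}
None of these quantities gets worse under pinning. Testing the gap on sums gives $\eta\le1/\gamma$, as in \cite{AJK24}. Moreover $K\le1/\tb$, but $K$ is often bounded while $\tb\to0$.

\begin{thm}\label{thm:equiv}
Consider a family of spin systems, with arbitrary sets of sites and spins, on which $R$ and $K$ are bounded and each $\gamma_m$, $m\in\mathbb N$, is bounded away from zero. The following are equivalent, where all constants are uniform over the family.
\begin{enumerate}
\item $\eta\le C$.
\item $1/\gamma\le C$.
\item Every $\mu^z$ satisfies $\mathrm{mLSI}(C)$.
\item Every $\mu^z$ satisfies $\mathrm{AT}(C)$.
\item For every $z$ with $n'\ge1$ free sites, the Glauber dynamics of $\mu^z$ on these sites has $t_{\rm mix}(\delta)\le Cn'\log\big(n'\log(e/\tb)/\delta\big)$ for all $\delta\le1/4$.
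\end{enumerate}
\end{thm}

The condition on $\gamma_m$ only excludes bottlenecks on boundedly many sites. It is automatic in the absence of hard constraints.

\begin{cor}\label{cor:Gibbs}
Conditions (1)--(5) are equivalent for every family of Gibbs measures
\[
\mu(x)\propto\exp\Big(\sum_ih_i(x_i)+\sum_{|A|\ge2}U_A(x_A)\Big)
\]
on which $\max_i\sum_{A\ni i}|A|\norm{U_A}_\infty$ is bounded. The fields $h_i$ are arbitrary.
\end{cor}

Theorem \ref{thm:equiv} rests on two quantitative statements.

\begin{thm}\label{thm:gap}
Let $m\ge4\eta+4$ be an integer and suppose that $\gamma_{2m}>0$. Then $1/\gamma\le(2R/\gamma_{2m})^{C(m)}$, where $C(m)$ depends only on $m$.
\end{thm}

\begin{thm}\label{thm:AT}
If $\gamma>0$, then $\mu$ satisfies $\mathrm{AT}(\exp(CK^3R^2\gamma^{-4}))$ for an absolute constant $C$.
\end{thm}

Earlier results without degree bounds use more than spectral independence. For two-state systems, \cite{AJK22,CE,CFYZ} assume it under changes of the external field, and the last two of these works introduced conditions on the marginals that are close to a bound on $K$. For general spins, optimal spectral gaps were obtained from additional coupling properties by Jain, Pham and Vuong \cite{JPV} and by Chen and Feng \cite{CF}. The results of \cite{AJK24} on spin glasses concern systems in which $R$ is unbounded, and are not covered here.

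\section{Concentration of measure}\label{sec:com}
We say that $\mu$ satisfies $\mathrm{LSI}(\sigma^2)$ if $\Ent_\mu(f^2)\le2\sigma^2\cE_\mu(f)$ for all $f$, and write $\sigma^2(\mu)$ for the best constant. This is the $\mathfrak d$-LSI of \cite{SS}. The indicator of $\{x_i=c\}$ shows that
\begin{equation}\label{eq:lower}
\sigma^2(\mu)\ge\tfrac12\log\big(1/\mu(x_i=c)\big)\qquad\text{whenever }\mu(x_i=c)>0.
\end{equation}

\begin{thm}\label{thm:modelsLSI}
In the cases (1), (2) and (3) of Theorem \ref{thm:models}, $\sigma^2(\mu)$ is of order $\log k$, $\log(2+1/\lambda)$ and $1+|\beta_1|$, respectively. The implicit constants have the same dependence as there.
\end{thm}

In the general result, $K$ plays no role and an $\ell^2$ bound on $J$ is enough.

\begin{thm}\label{thm:LSI}
Suppose that $\gamma>0$, and put $R_2=\max(1,\norm J_{2\to2})\le R$. For an absolute constant $C$,
\[
\frac12\log\frac1\tb\;\le\;\max_z\sigma^2(\mu^z)\;\le\;C\Big(\frac{4eR_2}{\gamma}\Big)^{2\eta}\log\frac{2\eta}{\tb}.
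\]
\end{thm}

Stroock and Zegarli\'nski \cite{SZ} and Lu and Yau \cite{LY} related uniform spectral gaps to the LSI for finite-range lattice systems. Theorem \ref{thm:LSI} does so with no geometry at all. For a Markov random field of degree $\Delta$ we have $R\le\Delta$. For fixed $\eta$ and $\gamma_{2m}$, Theorems \ref{thm:gap} and \ref{thm:LSI} therefore give $\sigma^2(\mu)\le\Delta^{O(1)}\log(2/\tb)$, whereas the bound of \cite{CLV21} is exponential in $\tb^{-2}$.

\begin{cor}\label{cor:Dob}
Suppose that $\norm J_{2\to2}\le1-\alpha$ with $\alpha>0$, and that the Glauber dynamics of every $\mu^z$ is irreducible. Then $\sigma^2(\mu)\le C(\alpha)\log(2/\tb)$.
\end{cor}

The bound in \cite[Theorem 4.1]{SS} is of order $\alpha^{-2}\tb^{-1}\log(1/\tb)$. We remove the factor $\tb^{-1}$, at the price of a worse dependence on $\alpha$. The higher order concentration inequalities of \cite[Theorems 3.6 and 3.7]{SS} assume only an LSI, so they hold with the constants above.

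Peres and Tetali conjectured that a contractive coupling implies an mLSI; see \cite{CMS} for a proof under an additional curvature condition. Salez and Youssef \cite{SY} proposed a version for the LSI that allows a logarithm of the smallest transition probability. Both conjectures fail for general Markov chains \cite{Mu23,Mu25}. Corollary \ref{cor:Dob} shows that a statement of the second kind holds for Glauber dynamics under Dobrushin's condition.

\section{Weak dependence of the models}\label{sec:weak}
We write $\norm\cdot$ for the norm of $L^2(\mu)$ and for operator norms. For $S\subset\cI$ let $P_Sf=\IE_\mu[f\mid x_{\cI\setminus S}]$ and $D_S=1-P_S$. These are orthogonal projections, and $\cE_\mu(f)=\sum_i\norm{D_if}^2$. By definition,
\begin{equation}\label{eq:P}
\gamma_{|S|}\norm{D_Sf}^2\le\sum_{i\in S}\norm{D_if}^2 .
\end{equation}
For $i\in S$ put $a_i^S=P_{S\setminus i}f-P_Sf$. Once the spins outside $S$ are fixed, this is a centered function of $x_i$. Hence
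\begin{equation}\label{eq:SI}
\Big\lVert\sum_{i\in S}a_i^S\Big\rVert^2\le\eta\sum_{i\in S}\norm{a_i^S}^2,\qquad\sum_{i\in S}\norm{a_i^S}^2\le\eta\norm{D_Sf}^2 .
\end{equation}
The second inequality follows from the first, because $\sum_i\norm{a_i^S}^2=\skal{\sum_ia_i^S,D_Sf}$.

From now on, $\IE$ and $\IP$ refer to a random set $S$ that contains each site independently with probability $\theta$, and to any other randomness we introduce. For a set function $\varphi$,
\begin{equation}\label{eq:Russo}
\frac{d}{d\theta}\IE\varphi(S)=\frac1\theta\,\IE\sum_{i\in S}\big(\varphi(S)-\varphi(S\setminus i)\big)=\frac1{1-\theta}\,\IE\sum_{i\notin S}\big(\varphi(S\cup i)-\varphi(S)\big).
\end{equation}

For disjoint sets $A,B$ let $\rho(A,B)=\norm{P_AP_B-P_{A\cup B}}=\rho(B,A)$. Put $\rho_{ij}=\rho(\{i\},\{j\})$ and $\rho_{ii}=0$. Parts (1) and (3) of the next lemma are well known; compare \cite{Kas,Wu}.

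\begin{lem}\label{lem:angles}
\begin{enumerate}
\item $\skal{D_Af,D_Bf}\ge-\rho(A,B)\norm{D_Af}\norm{D_Bf}$.
\item For $i\ne j$ we have $\norm{D_iP_jP_i}\le\rho_{ij}\le(J_{ij}J_{ji})^{1/2}$. Thus the symmetric matrix $\rho$ has row sums at most $R$ and norm at most $\norm J_{2\to2}$.
\item If $\norm J_{2\to2}\le1-\alpha$ and all pinned chains are irreducible, then $\gamma\ge\alpha$.
\item If $|A|,|B|\le m$ and $\gamma_{2m}>0$, then $\rho(A,B)\le\sqrt m\,\gamma_{2m}^{-5/2}\sum_{i\in A,j\in B}\rho_{ij}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Jordan's lemma, $L^2(\mu)$ is an orthogonal sum of lines and planes invariant under $P_A$ and $P_B$, such that on each plane the two projections have rank one and do not commute. The lines contribute non-negatively. On a plane $P_{A\cup B}$ vanishes, so the ranges of $P_A$ and $P_B$ meet at an angle whose cosine is at most $\rho(A,B)$. The same holds for their orthogonal complements. Sum over the planes and use Cauchy--Schwarz.

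(2) The first bound follows from $D_iP_jP_i=D_i(P_jP_i-P_{\{i,j\}})$. The operator $P_jP_iP_j-P_{\{i,j\}}$ is non-negative, has norm $\rho_{ij}^2$, and acts separately on each pinning of $\cI\setminus\{i,j\}$. If $\rho_{ij}>0$, then on one such pinning it has an eigenfunction with eigenvalue $\rho_{ij}^2$, which is a non-constant function of $x_i$. Applying $P_i$ and then $P_j$ multiplies the oscillation of this function by at most $J_{ij}J_{ji}$. Finally, $\rho\le(J+J^T)/2$ entrywise.

(3) By (1) and (2), $L=\sum_iD_i$ satisfies $\norm{Lf}^2\ge\alpha\skal{f,Lf}$, so its non-zero eigenvalues are at least $\alpha$. Apply this to each $\mu^z$.

(4) The operator $L_A=\sum_{i\in A}D_i$ vanishes on the range of $P_A$, and by \eqref{eq:P} it is at least $\gamma_{2m}$ on the complement. For any operator $Y$ we have $L_AYP_A=[L_A,Y]P_A$. Applying this also to $Y^*$ gives
\[
\norm{[P_A,Y]}=\max\big(\norm{D_AYP_A},\norm{P_AYD_A}\big)\le\gamma_{2m}^{-1}\sum_{i\in A}\norm{[P_i,Y]}.
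\]
Since $\norm{[P_i,P_j]}=\norm{D_iP_jP_i}\le\rho_{ij}$, two applications yield $\norm{[P_A,P_B]}\le\gamma_{2m}^{-2}\sum_{i\in A,j\in B}\rho_{ij}$. Now let $P_{A\cup B}g=0$ and $h=P_AP_Bg$. Then $D_Ah=0$ and $\norm{D_Bh}\le\norm{[P_A,P_B]}\norm g$. By \eqref{eq:P}, $\gamma_{2m}\norm h^2\le m\norm{D_Bh}^2$.
\end{proof}

We write $\KL(\nu|\mu)$ for the relative entropy and $\chi^2(\nu|\mu)=\Var_\mu(d\nu/d\mu)$. We will use the elementary inequality
\begin{equation}\label{eq:KLlow}
\sum_c\frac{(p(c)-q(c))^2}{\max(p(c),q(c))}\le2\KL(p|q).
\end{equation}
The next lemma is proved by revealing spins one at a time, as in \cite{LY,CE}.

\begin{lem}\label{lem:transport}
Let $\nu\ll\mu$ satisfy $\nu_i^z\le M\mu_i^z$ for all pinnings $z$ of $\nu$ and all free $i$. Let $G$ be a function with $\Var_{\mu^z}(G)\le\sum_{k\text{ free}}v_k$ for all $z$, where $v_k\ge0$. Then
\[
(\IE_\nu G-\IE_\mu G)^2\le2M\eta\Big(\sum_kv_k\Big)\KL(\nu|\mu).
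\]
\end{lem}

\begin{proof}
Reveal the spins of a sample from $\nu$ in a uniformly random order. Let $z_t$ be the pinning after $t$ steps and $i$ the next site. Telescoping $\IE_{\mu^{z_t}}G$ gives
\[
\IE_\nu G-\IE_\mu G=\sum_{t=0}^{n-1}\IE\int\IE_{\mu^{z_t}}[G\mid x_i]\,d(\nu_i^{z_t}-\mu_i^{z_t}).
\]
By Cauchy--Schwarz, the square of this is at most the product of $\sum_t\IE\chi^2(\nu_i^{z_t}|\mu_i^{z_t})$ and $\sum_t\IE\Var_{\mu^{z_t}}(\IE_{\mu^{z_t}}[G\mid x_i])$. The first sum is at most $2M\KL(\nu|\mu)$, by \eqref{eq:KLlow} and the chain rule. By \eqref{eq:SI}, the $t$-th term of the second is at most
\[
\frac{\eta}{n-t}\,\IE\Var_{\mu^{z_t}}(G)\le\frac\eta n\sum_kv_k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:models}
For the systems of Theorem \ref{thm:models}, the quantities $R$, $K$, $\eta$ and $1/\gamma_m$ (for each fixed $m$) are bounded, with the uniformity stated there. Moreover, $\log(2/\tb)$ is at most of order $\log k$, $\log(2+1/\lambda)$ and $1+|\beta_1|$, respectively.
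\end{proposition}

\begin{proof}
\emph{Colorings.} We may assume $k-\Delta\ge\max(2,\eps\Delta)$. Only neighbors influence each other, and $J_{ij}\le1/(k-\Delta)$, so $R\le\max(1,1/\eps)$. Also $\mu_i^z(c)\le1/(k-\Delta)$. If no pinned neighbor of $i$ has color $c$, then with probability at least $(1-1/(k-\Delta))^\Delta\ge4^{-1/\eps}$ no neighbor has it. Hence $\mu_i^z(c)\ge4^{-1/\eps}/k$, which bounds $K$ and $\tb$. All pinned chains are irreducible. If $k-\Delta\ge2m$, Lemma \ref{lem:angles}(3) applied to $m$ free sites gives $\gamma_m\ge1/2$. Otherwise $k\le2m(1+1/\eps)$, and there are only finitely many pinned systems on $m$ sites.

The bound $\eta\le C(\eps)$ is proved in \cite{CGSV,FGYZ} for the triangle-free case and in \cite{WZZ} for line graphs. For $k\ge(11/6+\eps)\Delta$ we use Vigoda's flip dynamics \cite{Vig}. Run in continuous time, this reversible chain recolors each vertex at rate at most one and changes at most six vertices at once. It contracts the Hamming distance at rate $\kappa=1-11\Delta/(6k)$, also under pinnings \cite{BCC}, so its spectral gap is at least $\kappa$. By Cauchy--Schwarz and reversibility, its Dirichlet form at $\sum_ia_i(x_i)$ is at most $12\sum_i\Var a_i$. Thus $\eta\le12/\kappa$.

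\emph{Hard-core model.} Here $\lambda\Delta\le12$ and $J_{ij}\le\lambda$ for neighbors, so $R\le12$. A non-zero conditional probability of occupation lies between $\lambda(1+\lambda)^{-\Delta-1}$ and $\lambda/(1+\lambda)$. A conditional probability of vacancy is at least $1/(1+\lambda)$. This bounds $K$ and $\tb$. All pinned chains are irreducible. We bound $\gamma_m$ by Lemma \ref{lem:angles}(3) if $\lambda\le1/(2m)$, and by compactness otherwise. The bound $\eta\le C(\eps)$ is from \cite{ALO,CLV20}.

\emph{Exponential random graphs.} By the proof of \cite[Proposition 4.2]{SS}, the row and column sums of $J$ are at most $\frac12\sum_{l\ge2}|\beta_l||E_l|(|E_l|-1)<1$, and all conditional log-odds are within a constant of $2\beta_1$. This bounds $R$, $K$ and $\tb$, and Lemma \ref{lem:angles}(3) bounds $1/\gamma\ge\eta$.
\end{proof}

Neither $R$ nor $K$ can be dropped from Theorem \ref{thm:equiv}.

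\begin{exa*}
Let $n$ be odd and $\mu(x)\propto w(x)=1+(\sum_ix_i)^2$ on $\{\pm1\}^n$. All conditional probabilities are at least $1/7$, so $K$ and each $1/\gamma_m$ are bounded. On any subcube with the uniform measure, Khintchine's inequality gives $\norm w_2\le\sqrt3\norm w_1$. By Cauchy--Schwarz, $\Var_{\mu^z}(\sum_ic_ix_i)\le3\sum_ic_i^2$, so $\eta$ is bounded. But the test function $\operatorname{sign}(\sum_ix_i)$ shows that $\gamma=O(n^{-1/2})$.
\end{exa*}

\begin{exa*}
The following is modelled on an example of M\"unch \cite{Mu23}. On $\{0,1\}^2$, give mass $\eps\le1/4$ to each point other than $(0,0)$. Then $\norm J_{2\to2}\le1/2$ and $\gamma\ge1/2$. For the indicator of $(1,1)$, inequality \eqref{eq:AT} reads $\eps\log(1/\eps)\le2C\eps\log2$. So $C$ is unbounded as $\eps\to0$.
\end{exa*}

\section{Proofs of the mixing time results}\label{sec:pfmix}

\subsection{From spectral independence to the spectral gap}
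The first step is the local-to-global argument of \cite{CLV21}, which reduces the problem to a sparse random set of sites. For unbounded degree this set does not split into small independent pieces. We control its bad part by the unknown constant $1/\gamma$ itself, and show that this part is rare enough to be absorbed.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
In this proof, $C$ stands for numbers of the form $(2R/\gamma_{2m})^{C(m)}$. Fix $f$, and put $d_i=\norm{D_if}$ and $V(\theta)=\IE\norm{D_Sf}^2$. By \eqref{eq:Russo} and \eqref{eq:SI}, $\theta V'=\IE\sum_{i\in S}\norm{a_i^S}^2\le\eta V$. Therefore
\begin{equation}\label{eq:l2g}
\Var_\mu(f)\le\theta^{-\eta}V(\theta).
\end{equation}
If $\cE_\mu(f)=0$, then $V(\theta)=O(\theta^m)$ by \eqref{eq:P}, and so $f$ is constant. The same holds for each of the finitely many $\mu^z$. Hence $\gamma>0$. We will show that
\begin{equation}\label{eq:goal}
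V(\theta)\le C\big(1+\gamma^{-1}\theta^{m/4}\big)\cE_\mu(f)\qquad\text{for }\theta\le1/C.
\end{equation}
Since $m/4\ge\eta+1$, applying \eqref{eq:l2g} and \eqref{eq:goal} to all $\mu^z$ gives $\gamma^{-1}\le C\theta^{-\eta}+C\theta\gamma^{-1}$. The choice $\theta=1/(2C)$ then proves the theorem.

\emph{Step 1: clusters.} Put $\eps=\theta^{1/2}$. Call a pair $ij$ \emph{strong} if $\rho_{ij}>\eps$, and \emph{weak} otherwise. Each site lies in at most $R/\eps$ strong pairs. The \emph{clusters} are the components of $S$ in the graph of strong pairs. A site $j$ is \emph{overloaded} if the sum of $\rho_{jk}$ over weak pairs $jk$ with $k\in S$ is at least $2m\eps$. A cluster is \emph{good} if it has at most $m$ sites and none of them is overloaded. Let $B$ be the union of the other clusters. We claim that
\begin{equation}\label{eq:bad}
\IP(b\in B)\le C\eps^m\qquad\text{for every site }b.
\end{equation}
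There are at most $m!(R/\eps)^m$ connected sets of $m+1$ sites containing $b$, and each lies in $S$ with probability $\eps^{2m+2}$. This handles large clusters. In the remaining case, a strong path in $S$ with at most $m$ sites joins $b$ to an overloaded site $j$, and the sites off the path contribute at least $m\eps$ to the weak sum at $j$. The expected number of such paths in $S$, without the condition on $j$, is at most $\sum_{\ell<m}(R\eps)^\ell$. For a given path, the contribution in question divided by $\eps$ is a sum of independent $[0,1]$-valued variables with total mean at most $R\eps$. By the Chernoff bound it is at least $m$ with probability at most $(eR\eps/m)^m$. This proves \eqref{eq:bad}.

\emph{Step 2: a bound for fixed $S$.} Call the good clusters and the singletons of $B$ \emph{blocks}. For blocks $A\ne A'$, put $M_{AA'}=\rho(A,A')$ if $A'$ is a good cluster. All other entries of $M$ are zero. Every pair joining a good cluster to the rest of $S$ is weak. By Lemma \ref{lem:angles}(4), the column sums of $M$ are thus at most $C\eps$, and its row sums are at most $C$. Hence $\norm M\le C\eps^{1/2}$, which is at most $1/2$ for $\theta\le1/C$.

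Let $L=\sum_{A\text{ good}}D_A$, $f_t=e^{-tL}f$ and $u_A(t)=\norm{D_Af_t}$. By Lemma \ref{lem:angles}(1), $\norm{Lg}^2\ge\frac12\skal{g,Lg}$ for all $g$. So $f_t$ converges exponentially fast to a limit $f_\infty$, and $\norm{f-f_\infty}^2\le2|u(0)|^2$, where $|\cdot|$ is the Euclidean norm. Differentiating $u_A^2$ and using Lemma \ref{lem:angles}(1) again, we get for almost every $t$
\[
u_A'\le-\mathbf 1_{\{A\text{ good}\}}\,u_A+(Mu)_A .
\]
Put $w_A=\int_0^\infty u_A\,dt$ for good $A$, and $w_b=u_b(\infty)$ for $b\in B$. Integration gives $w\le u(0)+Mw$ entrywise, and so $w\le\sum_{\ell\ge0}M^\ell u(0)$.

Now $D_Sf$ is the orthogonal sum of $f-f_\infty$ and $D_Sf_\infty$, and $D_if_\infty=0$ for $i\in S\setminus B$. Applying \eqref{eq:P} to $f_\infty$ yields
\begin{equation}\label{eq:fixedS}
\norm{D_Sf}^2\le2|u(0)|^2+\gamma^{-1}\sum_{b\in B}\Big(\sum_{\ell\ge0}(M^\ell u(0))_b\Big)^2 .
\end{equation}

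\emph{Step 3: averaging over $S$.} By \eqref{eq:P}, $u_A(0)^2\le C\sum_{i\in A}d_i^2$, so $|u(0)|^2\le C\cE_\mu(f)$. The terms with $\ell\ge m$ thus contribute at most $C\eps^m\cE_\mu(f)$ to the sum over $B$ in \eqref{eq:fixedS}.

For the other terms, let $W$ be the sum of the identity, the matrix $\rho$ and the adjacency matrix of the strong pairs. Let $W_S$ be $W$ with all rows and columns outside $S$ set to zero. If $i,j$ lie in one good cluster, then $(W_S^m)_{ij}\ge1$. By Lemma \ref{lem:angles}(4) and induction on $\ell$,
\[
(M^\ell u(0))_A\le C\sum_{i\in A}\big(W_S^{\ell(m+1)}d\big)_i\qquad(\ell<m).
\]
Hence $\sum_{\ell<m}(M^\ell u(0))_b\le C(W_S^rd)_b$ with $r=m(m+1)$.

The function $S\mapsto(W_S^rd)_b^2$ is a non-negative combination of indicators $\mathbf 1_{\{F\subset S\}}$. By Cauchy--Schwarz and \eqref{eq:bad}, $\IP(F\subset S,\,b\in B)\le C\eps^{m/2}\eps^{|F|}$. If $S'$ is a random set of density $\eps$, it follows that
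\[
\IE\sum_{b\in B}(W_S^rd)_b^2\le C\eps^{m/2}\,\IE|W_{S'}^rd|^2=C\eps^{m/2}\skal{d,\IE[W_{S'}^{2r}]d}.
\]
Expand a row sum of the symmetric matrix $\IE[W_{S'}^{2r}]$ into walks. Each step leads either to a site already visited, with total weight at most $4r$, or to a new site, with total expected weight at most $\eps(R+R/\eps)\le2R$. So this matrix has norm at most $(4r+2R)^{2r}$. Since $|d|^2=\cE_\mu(f)$ and $\eps^{m/2}=\theta^{m/4}$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{From the spectral gap to entropy tensorization}
Let $\pi_i(c)=\max_z\mu_i^z(c)$, so that every non-zero $\mu_i^z(c)$ lies in $[\pi_i(c)/K,\pi_i(c)]$. We ignore spins with $\pi_i(c)=0$ and put $|e|_i^2=\sum_ce(c)^2/\pi_i(c)$. For $\nu\ll\mu$, a pinning $z$ of $\nu$ and \emph{any} site $i$, free or pinned, define the signed measure
\[
e_i^z=\int\mu_i(\cdot\mid\ox_i)\,d(\nu^z-\mu^z)(x).
\]
It is essential that the next bound includes the pinned sites.

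\begin{lem}\label{lem:fields}
With $C_0=e^2K^2R^2\eta/\gamma$ we have $\sum_{i\in\cI}|e_i^z|_i^2\le4C_0\KL(\nu^z|\mu^z)$.
\end{lem}

\begin{proof}
Call the sum $X$. Put $g_i=e_i^z/\pi_i$, viewed as a function of $x_i$, and $G=\sum_iP_ig_i$. Then $|g_i|\le1$ and $\IE_{\nu^z}G-\IE_{\mu^z}G=X$.

Fix $k\ne i$ and pin all sites except $i$ and $k$. Under the resulting measure, $g_i$ has second moment at most $|e_i^z|_i^2$. Hence $P_ig_i$, a function of $x_k$, has variance at most $\rho_{ik}^2|e_i^z|_i^2$. Conditioning also on $x_i$ multiplies the probabilities of $x_k$ by at most $K$. So for every $x$ in the support of $\mu$,
\[
\Var_{\mu_k(\cdot\mid\ox_k)}(G)\le K\Big(\sum_i\rho_{ik}|e_i^z|_i\Big)^2=:\gamma v_k .
\]
By the definition of $\gamma$, the variance hypothesis of Lemma \ref{lem:transport} holds for $\mu^z$ and $G$. By Lemma \ref{lem:angles}(2), $\sum_kv_k\le KR^2X/\gamma$.

Changing one spin changes $G$ by at most $2R$. For $0\le t\le1/R$, the single-site conditional laws of $\nu_t\propto e^{tG}\mu^z$ are therefore at most $e^2\pi_k$, and so are their averages. Thus Lemma \ref{lem:transport} applies to $\nu_t$ with $M=e^2K$. For $\psi(t)=\log\IE_{\mu^z}\exp(t(G-\IE_{\mu^z}G))\ge0$ it gives
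\[
\psi'(t)^2\le2C_0X\big(t\psi'(t)-\psi(t)\big).
\]
Hence $\psi'(t)\le2C_0Xt$ and $\psi(t)\le C_0Xt^2$. By the variational formula for entropy, $tX\le\KL(\nu^z|\mu^z)+C_0Xt^2$. Take $t=1/(2C_0)\le1/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AT}]
Let $\nu=f\mu$ be a probability measure, and put
\[
\ell_i(x)=\KL\big(\nu_i(\cdot\mid\ox_i)\,\big|\,\mu_i(\cdot\mid\ox_i)\big),\qquad\mathcal D=\sum_i\IE_\nu\ell_i.
\]
Then \eqref{eq:AT} says that $\KL(\nu|\mu)\le C\mathcal D$.

Let $z$ be a pinning of $\nu$ in which $i$ is free. Write $p=\nu_i^z$, $r=\mu_i^z$ and $q=r+e_i^z=\IE_{\nu^z}\mu_i(\cdot\mid\ox_i)$. By convexity, $\KL(p|q)\le\IE_{\nu^z}\ell_i$. The variational formula gives $\IE_p\log(q/r)\le\KL(p|q)+\log\IE_q(q/r)$, and hence
\begin{equation}\label{eq:tri}
\KL(p|r)\le2\IE_{\nu^z}\ell_i+\chi^2(q|r).
\end{equation}
We bound the last term in two ways. Let $|u|_r^2=\sum_cu(c)^2/r(c)$. First,
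\begin{equation}\label{eq:first}
\chi^2(q|r)=|e_i^z|_r^2\le K|e_i^z|_i^2 .
\end{equation}
Second, let $zc$ be the pinning $z$ extended by $x_i=c$, and let $\Pi(c,\cdot)=\IE_{\mu^{zc}}\mu_i(\cdot\mid\ox_i)$. This Markov kernel is reversible for $r$ and positive semidefinite. Its Dirichlet form at a function $g$ of $x_i$ is $\cE_{\mu^z}(g)$, so its gap is at least $\gamma$. With $\bar e=\sum_cp(c)e_i^{zc}$ we have $q=p\Pi+\bar e$, that is,
\[
(q-r)(1-\Pi)=(p-q)\Pi+\bar e .
\]
Both $p\Pi$ and $q\Pi$ are at most $Kr$. By \eqref{eq:KLlow} and the data processing inequality, $|(p-q)\Pi|_r^2\le2K\KL(p|q)$. Consequently
\begin{equation}\label{eq:second}
\chi^2(q|r)\le2K\gamma^{-2}\Big(2\IE_{\nu^z}\ell_i+\sum_cp(c)|e_i^{zc}|_i^2\Big).
\end{equation}

Now take one sample from $\nu$, independent of $S$, and let $z(S)$ pin its spins outside $S$. Put $h(\theta)=\IE\KL(\nu^{z(S)}|\mu^{z(S)})$, so that $h(0)=0$ and $h(1)=\KL(\nu|\mu)$. By \eqref{eq:Russo} and the chain rule,
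\[
h'(\theta)=\frac1\theta\,\IE\sum_{i\in S}\KL\big(\nu_i^{z(S)}\big|\mu_i^{z(S)}\big)=\frac1{1-\theta}\,\IE\sum_{i\notin S}\KL\big(\nu_i^{z(S\cup i)}\big|\mu_i^{z(S\cup i)}\big).
\]
For $\theta\ge1/2$ we use the first expression with \eqref{eq:tri} and \eqref{eq:first}. For $\theta\le1/2$ we use the second with \eqref{eq:tri} and \eqref{eq:second}; averaging over $c$ turns $z(S\cup i)c$ into $z(S)$. In both cases, Lemma \ref{lem:fields} and $\eta\le1/\gamma$ give
\[
h'(\theta)\le CK\gamma^{-2}\Big(\mathcal D+\IE\sum_{i\in\cI}|e_i^{z(S)}|_i^2\Big)\le C'K^3R^2\gamma^{-4}\big(\mathcal D+h(\theta)\big)
\]
with absolute constants $C,C'$. Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Theorem \ref{thm:gap} gives (1)$\Rightarrow$(2), and $\eta\le1/\gamma$ gives the converse. Theorem \ref{thm:AT}, applied to each $\mu^z$, gives (2)$\Rightarrow$(4). We noted (4)$\Rightarrow$(3) above, and (3)$\Rightarrow$(2) follows by linearization. Under (4), convexity shows that each step contracts relative entropy by the factor $1-1/(Cn')$. Every atom of $\mu^z$ has mass at least $\tb^{n'}$, so Pinsker's inequality gives (5). Letting $\delta\to0$ in (5) bounds the second eigenvalue by $e^{-1/(Cn')}$, which gives (2).
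\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Gibbs}]
Let $u$ be the assumed bound. Then $J_{ij}\le4\sum_{A\ni i,j}\norm{U_A}_\infty$, so $R\le\max(1,4u)$, and $K\le e^{4u}$. By the chain rule, a pinned measure on at most $m$ sites lies between $K^{-m}\prod_i\pi_i$ and $\prod_i\pi_i$. Comparison with the normalized product measure gives $\gamma_m\ge K^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Proposition \ref{prop:models} and Theorem \ref{thm:equiv} give $\mathrm{AT}(C)$. They also give the mixing bound when $k\le3\Delta$ or $\lambda\ge1/(2\Delta)$, since then $1/\tb=O(n)$. In the remaining cases the column sums of $J$ are bounded away from one, and the mixing bound is the classical one from path coupling \cite{Jer,BD}.
\end{proof}

\section{Proofs of the concentration of measure results}\label{sec:pfcom}
Fix a function $f\not\equiv0$. Put $s=1-\theta$ and
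\[
N(s)=\IE\norm{P_Sf}^2,
\]
so that each spin is revealed with probability $s$. Primes denote derivatives in $s$. We bound $N$ from below by a Dirichlet form, using only $L^2$ estimates, and from above by hypercontractivity at a very small $s$. The marginals enter only in the second bound, and only through $\log(1/s)$. The first bound adapts the monotonicity of frequency functions from the theory of unique continuation \cite{AN}.

\begin{lem}\label{lem:freq}
With $A=(4eR_2/\gamma)^{2\eta}$ and $0<s\le1$,
\[
N(s)\ge s^{A\cE_\mu(f)/\norm f^2}\norm f^2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the frequency.} Let $\omega=sN'/N$, so that $\omega(1)=\cE_\mu(f)/\norm f^2$. Define
\[
\Lambda=\IE\sum_{i\in S}\norm{a_i^S}^2=\theta N',\qquad Q=\theta^{-2}\,\IE\sum_{i,j\in S,\ i\ne j}\skal{a_i^S,a_j^S},\qquad Y_S=\sum_{i\notin S}a_i^{S\cup i}.
\]
Write $\varphi(S)=\norm{P_Sf}^2$. For distinct $i,j\notin S$ and $U=S\cup\{i,j\}$, expanding the inner product gives
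\[
\skal{a_i^{S\cup i},a_j^{S\cup j}}=\varphi(S)-\varphi(S\cup i)-\varphi(S\cup j)+\varphi(U)+\skal{a_i^U,a_j^U}.
\]
With \eqref{eq:Russo}, applied once and twice, we obtain
\[
\IE\skal{P_Sf,Y_S}=sN',\qquad\IE\norm{Y_S}^2=sN'+s^2(N''+Q).
\]
Cauchy--Schwarz now yields
\begin{equation}\label{eq:omega}
s\omega'=\frac{sN'+s^2N''}N-\omega^2\ge-\frac{s^2Q}N .
\end{equation}
We claim that $Q\le\kappa(\theta)N'$, where
\[
\kappa(\theta)=\frac\eta\theta\min\big(1,\,4R_2\gamma^{-1}\theta^{1/2}\big).
\]
Granting this, \eqref{eq:omega} gives $\omega'\ge-\kappa\omega$. Since $\int_0^1\kappa\,d\theta=\log A$, we get $\omega(s)\le A\omega(1)$. Integrating $(\log N)'=\omega/s$ proves the lemma.

\emph{Step 2: proof of the claim.} The bound $Q\le\eta N'/\theta$ is immediate from \eqref{eq:SI}. It covers $\theta\ge1/2$, so let $\theta\le1/2$. Put $\alpha_j^S=\norm{a_j^S}$ and $G_S=\sum_{j\in S}P_ja_j^S$. For $i\ne j$ we have $P_ja_i^S=a_i^S$. Moreover $\skal{a_j^S,P_ja_j^S}\ge0$ and $P_Sa_i^S=0$. Thus, by \eqref{eq:SI},
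\begin{equation}\label{eq:Q}
\theta^2Q\le\IE\Big\langle\sum_{i\in S}a_i^S,\,D_SG_S\Big\rangle\le(\eta\Lambda)^{1/2}\big(\IE\norm{D_SG_S}^2\big)^{1/2}.
\end{equation}
By \eqref{eq:P} and Lemma \ref{lem:angles}(2),
\[
\gamma\norm{D_SG_S}^2\le\sum_{k\in S}\Big(\sum_{j\in S}\rho_{kj}\alpha_j^S\Big)^2 .
\]
To gain a factor $\theta$, we compare $S$ with $S$ minus one site. For distinct $j,k\in S$,
\begin{align}
\alpha_j^S&\le\alpha_j^{S\setminus k}+\norm{P_{S\setminus j}a_k^S},\label{eq:c1}\\
\gamma(\alpha_k^S)^2&\le(\alpha_k^{S\setminus j})^2+(\alpha_j^{S\setminus k})^2.\label{eq:c2}
\end{align}
Inequality \eqref{eq:c1} follows from the identity $a_j^S=P_{S\setminus j}a_j^{S\setminus k}+P_{S\setminus j}a_k^S$. For \eqref{eq:c2}, apply \eqref{eq:P} to $g=P_{S\setminus\{j,k\}}f$. Indeed $\alpha_k^S\le\norm{D_Sg}$, and $D_ig=0$ for $i\in S\setminus\{j,k\}$. Also $\norm{D_kg}\le\norm{D_{S\setminus j}g}=\alpha_k^{S\setminus j}$, and likewise with $j$ and $k$ exchanged.

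By \eqref{eq:SI} applied to the function $a_k^S$, we have $\sum_{j\in S}\norm{P_{S\setminus j}a_k^S}^2\le\eta(\alpha_k^S)^2$. Hence \eqref{eq:c1} and Cauchy--Schwarz give
\[
\gamma\norm{D_SG_S}^2\le2\sum_{k\in S}\Big(\sum_{j\in S\setminus k}\rho_{kj}\alpha_j^{S\setminus k}\Big)^2+2\eta\sum_{j,k\in S}\rho_{kj}^2(\alpha_k^S)^2 .
\]
Insert \eqref{eq:c2} in the last sum. For any set function $\xi$,
\[
\IE[\mathbf 1_{\{k\in S\}}\xi(S\setminus k)]=(\theta/s)\,\IE[\mathbf 1_{\{k\notin S\}}\xi(S)].
\]
Using $\norm\rho\le R_2$, which also gives $\sum_k\rho_{kj}^2\le R_2^2$, we find
\[
\gamma\,\IE\norm{D_SG_S}^2\le\frac\theta s\Big(2+\frac{4\eta}\gamma\Big)R_2^2\Lambda\le12\,\theta\eta\gamma^{-1}R_2^2\Lambda .
\]
Together with \eqref{eq:Q} and $\Lambda=\theta N'$, this proves the claim.
\end{proof}

\begin{lem}\label{lem:hyper}
Let $s_0=\tb^2/(6\eta^2)$. If $f\ge0$, then $N(s_0)\le\norm f_{L^{3/2}(\mu)}^2$.
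\end{lem}

\begin{proof}
Let $\nu\ll\mu$, $\chi_i^2=\chi^2(\nu_i|\mu_i)$ and $G=\sum_i(d\nu_i/d\mu_i-1)(x_i)$. Then $\IE_\nu G-\IE_\mu G=\sum_i\chi_i^2$, and the square of the $i$-th summand of $G$ is at most $\chi_i^2/\tb$. Lemma \ref{lem:transport} applies with $M=1/\tb$ and $v_k=\eta\chi_k^2/\tb$. It gives
\begin{equation}\label{eq:chi}
\sum_i\chi^2(\nu_i|\mu_i)\le K_0\KL(\nu|\mu),\qquad K_0=2\eta^2/\tb^2 .
\end{equation}
The same holds under every pinning.

By continuity we may assume $f>0$. Let $1/p=2/3+K_0s$, so that $p$ decreases from $3/2$ to $1$ on $[0,s_0]$, and put $\Psi(s)=\IE\int(P_Sf^p)^{2/p}d\mu$. Let $z$ pin the spins of $x$ outside $S$, let $\nu^z\propto f^p\mu^z$, and write $r_i=d\nu_i^z/d\mu_i^z$. Differentiating in $\theta$ by \eqref{eq:Russo}, and in $p$ directly, we get
\[
\Psi'(s)=\IE\int(P_Sf^p)^{2/p}\Big[\frac1\theta\sum_{i\in S}\Big(\int r_i^{2/p}d\mu_i^z-1\Big)-2K_0\KL(\nu^z|\mu^z)\Big]d\mu(x).
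\]
Since $2/p\le2$ and $\int r_i^2d\mu_i^z\ge1$, the $i$-th term is at most $\chi^2(\nu_i^z|\mu_i^z)$. As $\theta\ge1/2$, \eqref{eq:chi} shows that $\Psi'\le0$. Hence $N(s_0)=\Psi(s_0)\le\Psi(0)=\norm f^2_{L^{3/2}(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LSI}]
The lower bound is \eqref{eq:lower}, applied to a pinning that attains $\tb$. For the upper bound it suffices to treat $\mu$ itself. If $f\ge0$, Lemmas \ref{lem:freq} and \ref{lem:hyper} and H\"older's inequality give
\[
s_0^{A\cE_\mu(f)/\norm f^2}\norm f^2\le N(s_0)\le\mu(f>0)^{1/3}\norm f^2 .
\]
With $A_0=3A\log(1/s_0)$, this reads
\begin{equation}\label{eq:FK}
\norm f^2\log\frac1{\mu(f>0)}\le A_0\cE_\mu(f).
\end{equation}
We conclude by the slicing argument of \cite{BCLS}. Let $f\ge0$, $\norm f=1$ and $f_k=\min((f-2^k)_+,2^k)$ for $k\ge1$. Then $\mu(f_k>0)\le4^{-k}$ and $\sum_k\cE_\mu(f_k)\le\cE_\mu(f)$. By \eqref{eq:FK},
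\[
\sum_{k\ge1}k\,4^k\log4\cdot\mu(f\ge2^{k+1})\le A_0\cE_\mu(f).
\]
Splitting the range of $f$ dyadically gives $\Ent_\mu(f^2)\le\log16+48A_0\cE_\mu(f)$.

For a general $g$, apply this to a multiple of $|g-\IE_\mu g|$, and use Rothaus' inequality $\Ent_\mu(g^2)\le\Ent_\mu((g-\IE_\mu g)^2)+2\Var_\mu(g)$ from \cite{Rot}. We obtain
\[
\Ent_\mu(g^2)\le(48A_0+5/\gamma)\,\cE_\mu(g).
\]
Since $1/\gamma\le A$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Dob}]
By Lemma \ref{lem:angles}(3), $\eta\le1/\gamma\le1/\alpha$, and $R_2=1$. Apply Theorem \ref{thm:LSI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modelsLSI}]
The upper bounds follow from Proposition \ref{prop:models} and Theorems \ref{thm:gap} and \ref{thm:LSI}. The lower bounds follow from \eqref{eq:lower}, applied to the least likely spin at one site.
\end{proof}

\end{document}
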